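# The $n$-ary Steenrod algebra is modelled by $BP$ exactly when $n\le p-2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chua embedded a category of finite type $C\tau^n$-modules in the category of modules over the $n$-ary Steenrod algebra $\mathcal A^{(n)}$. We extend his embedding to an equivalence, for all $p$ and all finite $n$. For $p$ odd, we prove that $\mathcal A^{(n)}$ is given by an explicit differential graded algebra built from $BP_*BP$ if and only if $n\le p-2$. In that range the whole symmetric monoidal category of $C\tau^n$-modules is algebraic. Consequently the Adams spectral sequence of the sphere agrees with the algebraic Novikov spectral sequence through the $E_{p-1}$ page, in all bidegrees.

## 1. Introduction

Let $H=H\mathbb F_p$ and $q=2p-2$. Let $\mathcal A$ be the Steenrod algebra, and let $\mathcal C_n$ be the category of $C\tau^n$-modules in $H$-synthetic spectra [Ps]. This category controls the Adams $E_{n+1}$ page, including products and hidden extensions. Put $\nu_nX=C\tau^n\otimes\nu X$. The $n$-ary Steenrod algebra is the graded $\mathbb E_1$-ring
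$$\mathcal A^{(n)}=\bigoplus_k\tau_{[0,n)}\Sigma^k\operatorname{End}(H).$$

### Previously known results

Chua [Ch, Theorem 1.1] constructs a cocontinuous functor $\mathcal H\colon\mathcal C_n\to\operatorname{Mod}_{\mathcal A^{(n)}}^{\rm op}$. He proves that it is fully faithful on the stable subcategory generated by the $\nu_nX$ with $X$ of finite type. He notes that for $n>2$ this is not practically useful without a computation of $\mathcal A^{(n)}$.

The algebra $\mathcal A^{(2)}$ was determined by Baues [Ba], and Baues–Jibladze [BJ] used it to compute $d_2$. Nassau [Na] gave a small model at $p=2$. At odd primes he defined a variant using a differential algebra $EBP$ built from $BP$. I know of no earlier computation of $\mathcal A^{(n)}$ for any $n\ge3$.

Let $I=(p,v_1,v_2,\dots)\subset BP_*$. Miller [Mi] showed that the leading term of the Adams $d_2$ is the algebraic Novikov $d_2$; see also [AM]. Using [GWX], Wang–Zhang [WZ] compared the two differentials $d_r$ on classes of $\operatorname{Ext}^s_{BP_*BP}(BP_*,I^c/I^{c+1})$ with $s<2p-2$ and $r+c\le2p-2$.

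### New results

Call $X\in\mathcal C_n$ *locally finite* if the groups $\pi_{a,t}X$ (stem $a$, internal degree $t$) are finite and vanish for all $t$ below some bound. Call an $\mathcal A^{(n)}$-module *locally finite* if its bigraded homotopy groups are finite and its $k$th graded piece vanishes for $k\ll0$.

**Theorem A.** *For every prime $p$ and $1\le n<\infty$, the functor $\mathcal H$ is an anti-equivalence between the locally finite objects of $\mathcal C_n$ and the locally finite $\mathcal A^{(n)}$-modules.*

The source contains Chua's category. It also contains $C\tau^m\otimes\nu X$ for $m<n$ and $X$ of finite type, which his theorem does not cover.

Now let $p$ be odd. Put $v_0=p$ and $V^k=\pi_*BP^{\otimes(k+1)}$. Let $v_i^{(j)}\in V^k$ be the image of $v_i$ from the $j$th factor. Define a cosimplicial commutative DGA by
$$E^k=V^k\otimes\Lambda\big(\mu_i^{(j)}:i\ge0,\ 0\le j\le k\big),\qquad |\mu_i^{(j)}|=2p^i-1,\qquad d\mu_i^{(j)}=v_i^{(j)}.$$
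This is the cobar construction of a differential Hopf algebroid $(E^0,E^1)$, and $E^0$ is Nassau's $EBP$. Let
$$\mathcal E=\operatorname{Hom}_{E^0}(E^1,E^0)$$
be the dual DGA, that is, the DGA of endomorphisms of the left comodule $E^1$.

**Theorem B.** *For $p$ odd and $n\ge1$, the following are equivalent.*

1. *$n\le p-2$.*
2. *There is an equivalence of graded $\mathbb E_1$-rings $\mathcal A^{(n)}\simeq\bigoplus_k\tau_{[0,n)}\Sigma^k\mathcal E$.*
3. *The inclusion $\mathcal P\subset\mathcal A$ of the algebra of reduced powers lifts to an $\mathbb E_1$-map $\mathcal P\to\mathcal A^{(n)}$.*

In particular, among odd primes, $\mathcal E$ gives the secondary Steenrod algebra exactly when $p\ge5$, and the tertiary one exactly when $p\ge7$.

Form the Rees algebras $\Gamma^k=\bigoplus_{c\in\mathbb Z}I^cV^k\tau^{-c}$, where $I^c=BP_*$ for $c\le0$. Give $x\tau^{-c}$ stem $|x|$ and internal degree $|x|+c$. The corresponding Hopf algebroid appears in [BJM] as the cooperations of $\nu BP$. Regard $\Gamma^k$ as a graded DGA with zero differential, and put
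$$\Omega_n=\operatorname{Tot}(\Gamma^\bullet/\tau^n).$$
This is the cobar complex of the Rees Hopf algebroid modulo $\tau^n$.

**Theorem C.** *For $n\le p-2$ there is a symmetric monoidal equivalence between $\mathcal C_n$ and the category of graded $\Omega_n$-modules. In particular there is a ring isomorphism*
$$\pi_{a,t}C\tau^n\cong\bigoplus_w\operatorname{Ext}^{\,w-a,\,w}_{BP_*BP}\big(BP_*,\,I^{t-w}/I^{t-w+n}\big).$$

**Corollary D.** *For $p$ odd, the Adams spectral sequence of the sphere is isomorphic through the $E_{p-1}$ page to the algebraic Novikov spectral sequence, indexed so that $d_r$ raises the $I$-adic filtration by $r-1$. The isomorphism takes $I$-adic filtration to Cartan–Eilenberg degree, the number of Bocksteins. Thus for $r\le p-2$ the Adams $d_r$ raises Cartan–Eilenberg degree by exactly $r-1$.*

There is no restriction on $s$ or $c$. The theorem of [WZ] reaches longer differentials inside its bounded range, so neither result contains the other. We give no model of $\mathcal A^{(n)}$ for $n\ge p-1$.

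**Sources of ideas.** The filtration in §4 is the motivic weight filtration, in the form of [GIKR] and [Ps]. Splitting it by means of a free commutative algebra is modelled on Deligne–Illusie [DI]. The obstruction in §6 uses Toda's method of extended powers. It also uses an extension between $\Lambda^p$ and a Frobenius twist, of the kind exploited by Petrov [Pe].

## 2. Conventions and quoted facts

"Ring" means $\mathbb E_\infty$-ring unless stated otherwise. For a graded spectrum $X=(X_t)$, a class in $\pi_{a,t}X=\pi_aX_t$ has *stem* $a$, *weight* $t$ and *level* $a-t$. Put $X\langle u\rangle_t=X_{t-u}$. Level defines a t-structure compatible with the tensor product. Its heart is graded abelian groups with the Koszul sign rule.

For a spectrum $X$, put
$$(T_nX)_t=\tau_{[t,t+n)}X.$$
This is the truncation to levels $[0,n)$ of the constant graded spectrum. So $T_n$ is lax symmetric monoidal, and $\pi_{**}T_nX=(\pi_*X)[\tau]/\tau^n$, with $\pi_*X$ in level $0$ and $\tau\in\pi_{0,-1}$.

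The $\mathbb E_1$-monoidal regrading $(X_t)\mapsto(\Sigma^kX_{-k})$ carries $A_n:=T_n\operatorname{End}(H)$ to $\mathcal A^{(n)}$. We work with $A_n$. Statement (2) of Theorem B then reads $A_n\simeq T_n\mathcal E$, and locally finite $A_n$-modules are bounded *above* in weight.

Let $\mathbf 1$ be the unit of $\mathcal C_n$. Put $K=\nu_nH$ and $B^\bullet=H^{\otimes(\bullet+1)}$. The objects $\mathbf 1\langle t\rangle=\Sigma^{-t}\nu_nS^t$ define graded mapping spectra and a lax symmetric monoidal functor $\rho=\operatorname{Hom}(\mathbf 1,-)$ [Ch, §4.2]. Write $\mathbb S_n=\rho\mathbf 1$ and $K_{**}X=\pi_{**}\rho(K\otimes X)$. We use the following facts.

**(S1)** The $\mathbf 1\langle t\rangle$ are compact generators. Hence $\rho$ identifies $\mathcal C_n$ symmetric monoidally with graded $\mathbb S_n$-modules. The category $\mathcal C_1$ is the stable category of $\mathcal A_*$-comodules. See [Ps] and [La].

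**(S2)** The functor $\nu_n$ is symmetric monoidal. It preserves filtered colimits, and cofibre sequences that are short exact on $H_*$ [Ps]. A minimal $p$-local cell structure on $H$ therefore gives $K$ one cell $\Sigma^e\mathbf 1\langle e\rangle$ for each monomial of degree $e$ in $\mathcal A_*$.

**(S3)** For an $H$-module $M$, there is an equivalence $\operatorname{Hom}(\nu_nX,\nu_nM)\simeq T_nF(X,M)$, compatible with products and composition. In particular $\operatorname{End}(K)=A_n$ and $\mathcal H=\operatorname{Hom}(-,K)$ [Ch, §§4.2, 5.1].

**(S4)** We have $\mathbf 1\simeq\operatorname{Tot}K^{\otimes(\bullet+1)}$ [BHS, Lemma A.12]. Thus $\mathbb S_n\simeq\operatorname{Tot}T_nB^\bullet$ as graded rings.

**(S5)** For every $X\in\mathcal C_n$, the map $\operatorname{Map}(X,\mathbf 1)\to\operatorname{Map}(\mathcal H\mathbf 1,\mathcal HX)$ is an equivalence [Ch, §5.2].

## 3. Proof of Theorem A

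The functor $\mathcal H$ has adjoint $\Psi M=\operatorname{Hom}_{A_n}(M,K)$. Write $\eta_X\colon X\to\Psi\mathcal HX$ and $\epsilon_M\colon M\to\mathcal H\Psi M$ for the adjunction maps.

**Weight estimates.** The ring $\pi_{**}K=\mathbb F_p[\tau]/\tau^n$ is self-injective. So $\pi_{**}\mathcal HX$ is the $\mathbb F_p$-dual of $K_{**}X$, shifted in weight by $1-n$.

Suppose $X$ has weights $\ge t$. By (S2), so does $K\otimes X$, and the two agree in weight $t$. Hence $\mathcal HX$ has weights $\le1-n-t$, and it is nonzero if $X\neq0$. Only finitely many cells of $K$ contribute to each weight of $K\otimes X$. So $\mathcal H$ preserves local finiteness.

Conversely, suppose $M$ has weights $\le1-n-t$. Since $A_n$ has weights $\le0$, the bar resolution builds $M$ from free modules on generators in that range. Since $\rho K$ has weights $\ge1-n$, the object $\Psi M$ has weights $\ge t$.

**The object $C\tau$.** Let $\Delta X$ be the cofibre of $\eta_X$. By (S5), $\Delta\mathbf 1=0$. For $n>1$ there are cofibre sequences
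$$C\tau^{n-1}\langle-1\rangle\to\mathbf 1\to C\tau,\qquad C\tau\langle1-n\rangle\to\mathbf 1\to C\tau^{n-1}.$$
They give $\Delta C\tau\simeq\Sigma^2(\Delta C\tau)\langle-n\rangle$. By the estimates, $\Delta C\tau$ is bounded below in weight. It is therefore zero.

**Modules in one weight.** The module $\mathcal H(C\tau)$ is $\mathbb F_p\langle1-n\rangle$. Let $M$ be locally finite and concentrated in one weight. It is a module over $(A_n)_0=H$. So, up to a weight shift, it is a sum of modules $\Sigma^i\mathcal H(C\tau)$, with finitely many for each $i$. This sum is also a product.

The corresponding sum of objects $\Sigma^{-i}C\tau$ is a product as well, because $\operatorname{Ext}_{\mathcal A}^{*,t}(\mathbb F_p,\mathbb F_p)$ is finite for each $t$. Both $\mathcal H$ and $\Psi$ turn sums into products. Hence $\Psi M$ is locally finite and $\epsilon_M$ is an equivalence.

**The general case.** Let $M$ be locally finite. Its part $M_{\le t}$ in weights $\le t$ is a submodule, and $M/M_{\le t}$ is a finite extension of modules in one weight. Let $t\to-\infty$. The weight estimates show that $\Psi M$ is locally finite and that $\epsilon_M$ is an equivalence.

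If $X$ is locally finite, the triangle identity now gives $\mathcal H\Delta X=0$. Since $\Delta X$ is bounded below in weight, it vanishes. ∎

## 4. Splitting the truncated Adams resolution

From now on $p$ is odd. This section proves the following.

**Theorem 4.1.** *For $n\le p-2$ there is an equivalence of cosimplicial graded rings $T_nE^\bullet\simeq T_nB^\bullet$ that preserves the class $\tau$.*

The DGA $E^k$ has a second grading $w\in q\mathbb Z$, which we call the *Novikov degree*. It equals the degree on $V^k$, and it is $2p^i-2$ on $\mu_i^{(j)}$. The differential preserves it.

Put $\bar V^k=V^k/I=\mathbb F_p[t_1,t_2,\dots]^{\otimes k}$. The Koszul complex $E^0$ is quasi-isomorphic to $\mathbb F_p$, and $E^k$ is semifree over $E^0$. Since $I$ is invariant, $\mathbb F_p\otimes_{E^0}E^k$ has zero differential. Therefore
$$\pi_*E^k=\bar V^k\otimes\Lambda\big(\mu_i^{(j)}:i\ge0,\ 1\le j\le k\big).\tag{4.1}$$
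In each degree this has the same finite order as $\pi_*B^k=\mathcal A_*^{\otimes k}$.

**Proposition 4.2.** *There are maps of cosimplicial $q\mathbb Z$-graded rings*
$$\operatorname{const}(B^\bullet)\longleftarrow W^\bullet\longrightarrow E^\bullet$$
*with the following properties.*

(a) *The fibre of $W^k_w\to E^k_w$ is $(w+q)$-connective.*

(b) *The groups $\pi_*W^k_w$ inject into $\pi_*B^k$. They form a decreasing filtration, finite and exhaustive in each degree, whose quotients map isomorphically to the $\pi_*E^k_w$.*

*Proof.* Put $U^m=MU_{(p)}^{\otimes(m+1)}$. Let $W^{m,\bullet}$ be the Čech nerve of the map of filtered rings
$$\tau_{\ge*}U^m\to\tau_{\ge*}(U^m\otimes H).$$
Put $W^k=\operatorname{Tot}_mW^{m,k}$.

We first compute the associated graded. The functor $\operatorname{gr}$ is symmetric monoidal and preserves limits and colimits. Rings in the heart, and maps between them, are determined by homotopy groups. Hence $\operatorname{gr}W^{m,\bullet}$ is the derived Čech nerve of $\pi_*U^m\to H_*U^m$, naturally in $m$. Define
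$$E^{m,k}=\pi_*\big(U^m\otimes BP^{\otimes(k+1)}\big)\otimes_{V^k}E^k.$$
Since $BP_*U^m$ is free over $BP_*$, the map $E^{m,0}\to H_*U^m$ that kills the $\mu_i$ is a quasi-isomorphism of $\pi_*U^m$-algebras. Since $U^m_*BP$ is free over $\pi_*U^m$, the algebra $E^{m,0}$ is semifree over $\pi_*U^m$, with Čech nerve $E^{m,\bullet}$. Thus $\operatorname{gr}W^{\bullet,\bullet}\simeq E^{\bullet,\bullet}$ as bicosimplicial graded rings.

For fixed $k$, Quillen's multiplicative map $MU_{(p)}\to BP$ splits the augmented cosimplicial object $E^k\to E^{\bullet,k}$. It follows that $\operatorname{gr}W^\bullet\simeq E^\bullet$.

Next we check convergence. The spectrum $W^{m,k}_w$ is $w$-connective. For $w\le0$ it equals the colimit of the filtration, which is $U^m\otimes B^k$. Hence $\lim_wW^k_w=0$. For $w\le0$ we have $W_w^k=\operatorname{Tot}_m(U^m\otimes B^k)=B^k$, since $B^k$ is an $MU_{(p)}$-algebra. This also supplies the ring map to $\operatorname{const}(B^\bullet)$.

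Each $\operatorname{gr}_wW^k$ is $w$-connective, so completeness makes $W^k_w$ $w$-connective. Also $\operatorname{gr}_wW^k=0$ unless $q\mid w$. Thus, for $q\mid w$, the fibre of $W^k_w\to E^k_w$ is $W^k_{w+q}$. Restricting the underlying graded rings to $q\mathbb Z$ gives the required maps and (a).

The spectral sequence $\pi_*E^k\Rightarrow\pi_*B^k$ is finite in each degree. It collapses because both sides have the same order. This gives (b). ∎

Apply $T_n$ in each Novikov degree. We obtain objects of the category $\mathcal R$ of rings graded by $(t,w)\in\mathbb Z\times q\mathbb Z$ and concentrated in levels $[0,n)$.

**Lemma 4.3.** *Let $n\le p-2$. Let $f\colon Y\to Z$ in $\mathcal R$ be an equivalence in all bidegrees with $t\le w+1$. Then $\operatorname{Map}_{\mathcal R}(T_nE^k,f)$ is an equivalence for every $k$.*

*Proof.* Let $Q=V^k\otimes\Lambda(\mu_i^{(0)})\subset E^k$, whose homology is $\bar V^k$. The ring $T_nQ$ is concentrated in the submonoid $\{t\le w\}$. Extension by zero from a submonoid is symmetric monoidal and left adjoint to restriction. So $\operatorname{Map}(T_nQ,f)$ is an equivalence.

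Let $L$ be a sum of spheres, one for each exterior generator in (4.1). The sphere for $\mu_i^{(j)}$ has stem and weight $2p^i-1$ and Novikov degree $2p^i-2$. Thus $L$ lies in bidegrees $t=w+1$. The generators define a ring map
$$\phi\colon T_nQ\otimes\operatorname{Sym}(L)\to T_nE^k,$$
where $\operatorname{Sym}$ denotes the free $\mathbb E_\infty$-ring.

The algebra $H_*\operatorname{Sym}(L)$ is free graded-commutative on certain iterated Dyer–Lashof operations applied to the generators [CLM, I.4]. An operation multiplies weight by $p$, and a nonzero operation on $y$ has degree at least $p|y|$. On a class $x$ of odd degree, the lowest operation is $\beta Q^{(|x|+1)/2}x$, of degree $p|x|+p-2$. So every generator that involves an operation has level at least $p-2$. In levels below $p-2$, the algebra $H_*\operatorname{Sym}(L)$ is therefore the exterior algebra on $H_*L$.

The ring $T_nQ$ is an algebra over its bidegree $(0,0)$ part, which is $H$. Hence the source of $\phi$ has homotopy
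$$\bar V^k[\tau]/\tau^n\otimes H_*\operatorname{Sym}(L).$$
By (4.1), $\phi$ is an isomorphism in levels below $n$. It thus exhibits $T_nE^k$ as the truncation of its source. For $Y\in\mathcal R$ we get
$$\operatorname{Map}_{\mathcal R}(T_nE^k,Y)\simeq\operatorname{Map}_{\mathcal R}(T_nQ,Y)\times\operatorname{Map}(L,Y),$$
where the last factor is taken in bigraded spectra. Both factors invert $f$. ∎

*Proof of Theorem 4.1.* Since $n+1\le q$, Proposition 4.2(a) shows that $T_nW^l\to T_nE^l$ satisfies the hypothesis of Lemma 4.3. So
$$\operatorname{Map}_{\mathcal R}(T_nE^k,T_nW^l)\to\operatorname{Map}_{\mathcal R}(T_nE^k,T_nE^l)$$
is an equivalence for all $k$ and $l$. Spaces of cosimplicial maps are ends of these spaces. Hence the identity of $T_nE^\bullet$ lifts to a cosimplicial ring map $T_nE^\bullet\to T_nW^\bullet$, and the space of lifts is contractible.

Compose this lift with the map to $\operatorname{const}(T_nB^\bullet)$. Summation over $w$ is symmetric monoidal, is left adjoint to $\operatorname{const}$, and commutes with $T_n$. We obtain a map of cosimplicial graded rings $T_nE^\bullet\to T_nB^\bullet$.

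For $t\le a<t+n$, its effect on $\pi_{a,t}$ is a map $\bigoplus_w\pi_aE^k_w\to\pi_aB^k$ that splits the filtration of Proposition 4.2(b). Such a map is an isomorphism. For $a=0$ it is the identity of $\mathbb F_p$, so it preserves $\tau$. ∎

In level $0$ we obtain a Hopf algebra isomorphism $\theta\colon\pi_*E^1\to\mathcal A_*$. Grade the source by the number $c$ of $\mu$'s. Grade the target by the number of Milnor generators $\tau_i$.

**Lemma 4.4.** *The isomorphism $\theta$ preserves these gradings.*

*Proof.* Transport $c$ to an algebra grading of $\mathcal A$. The Bockstein $\beta$ has $c=1$, so the ideal $(\beta)^j$ lies in the part with $c\ge j$. By (4.1) the two have the same dimension in each degree, so they are equal. Dually, $\theta$ preserves the parts with $c\le j$. Parity of degree separates $c=0$ from $c=1$, and these two parts generate the algebra. ∎

## 5. The algebraic models

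### Proof of Theorem C

Put $\tilde E^k=\Gamma^k\otimes\Lambda(\mu_i^{(j)}:i\ge 0,\ 0\le j\le k)$, with $d\mu_i^{(j)}=v_i^{(j)}\tau^{-1}$. Here $\mu_i^{(j)}$ has stem and weight $2p^i-1$. Writing $a_i=v_i\tau^{-1}$, we have
$$\Gamma^0=\mathbb Z_{(p)}[\tau,a_0,a_1,\dots]/(\tau a_0-p).$$
The $a_i$ form a regular sequence with quotient $\mathbb F_p[\tau]$, and $\Gamma^k$ is polynomial over $\Gamma^0$. As in (4.1), we get $\pi_{**}\tilde E^k=(\pi_*E^k)[\tau]$, with $\pi_*E^k$ in level $0$.

Setting $\tau=1$ therefore exhibits $\tilde E^\bullet$ as the connective cover of the constant graded ring on $E^\bullet$. Multiplication by $\tau$ is injective on $\tilde E^k$, so
$$\tilde E^\bullet/\tau^n\simeq T_nE^\bullet.$$

We claim that $\Gamma^\bullet/\tau^n\to\tilde E^\bullet/\tau^n$ is an equivalence on totalizations. Filter the target by the number $j$ of $\mu$'s. In weight $t$ we have $j\le t+n-1$, so the filtration is finite uniformly in $k$.

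Its $j$th quotient is $\Gamma^\bullet/\tau^n$ tensored with the word length $j$ part of $\Lambda_{\mathbb Z}(\mu_i)^{\otimes(\bullet+1)}$. For $j>0$ the latter is cosimplicially contractible, because $\mathbb Z\to\Lambda_{\mathbb Z}(\mu_i)$ has a retraction. This proves the claim.

Theorem 4.1 and (S4) now give equivalences of graded rings
$$\Omega_n\simeq\operatorname{Tot}T_nE^\bullet\simeq\operatorname{Tot}T_nB^\bullet\simeq\mathbb S_n.$$
Apply (S1) to obtain the equivalence of categories. In weight $t$ and stem $w$, the cosimplicial group $\Gamma^\bullet/\tau^n$ is the cobar construction of $I^{t-w}/I^{t-w+n}$. It vanishes unless $0\le w<t+n$. This gives the formula for $\pi_{a,t}$. ∎

### Proof of Corollary D

Up to the usual sign, the Adams $d_r$ of a class is obtained by lifting it to $\mathbb S_{r-1}$ and applying the connecting map of
$$\mathbb S_1\langle1-r\rangle\xrightarrow{\tau^{r-1}}\mathbb S_r\to\mathbb S_{r-1}$$
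[BHS, Theorem A.1]. The same construction with $\Omega$ in place of $\mathbb S$ is the spectral sequence of the $I$-adically filtered cobar complex. That is the algebraic Novikov spectral sequence.

These cofibre sequences are the totalizations of the top Postnikov stages of $T_rB^\bullet$ and $T_rE^\bullet$. In both cases the fibre lies in a shifted heart and is identified by multiplication by $\tau^{r-1}$. Truncating the equivalence of Theorem 4.1 for $n=p-2$ thus identifies them, compatibly for all $r\le p-2$. The assertion about gradings follows from Lemma 4.4. ∎

### Theorem B: (1) implies (2)

Let $X^\bullet$ be a cosimplicial graded ring. Its décalage $N^\bullet=X^{\bullet+1}$, formed by adding a last vertex, is a cosimplicial $X^\bullet$-module. Let $\operatorname{Op}(X^\bullet)$ be the graded $\mathbb E_1$-ring of endomorphisms of this module. It depends only on the equivalence class of $X^\bullet$.

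Suppose $N^\bullet$ is cartesian, meaning that its structure maps are equivalences after base change. Then
$$\operatorname{Op}(X^\bullet)\simeq\operatorname{Tot}_k\operatorname{Hom}_{X^k}(N^k,X^{k+1})\simeq\operatorname{Tot}_k\operatorname{Hom}_{X^{k+1}}(N^{k+1},X^{k+1}).$$
The last cosimplicial object is the décalage of $\operatorname{Hom}_{X^\bullet}(N^\bullet,X^\bullet)$. Hence evaluation at $k=0$, followed by the codegeneracy, is an equivalence
$$\operatorname{Op}(X^\bullet)\simeq\operatorname{Hom}_{X^0}(X^1,X^0).\tag{5.1}$$
The cartesian condition holds for $T_nB^\bullet$ and $T_nE^\bullet$. Indeed, their homotopy groups form the cobar construction of a Hopf algebra that is free over $\mathbb F_p[\tau]/\tau^n$.

The $\mathbb E_1$-ring $\operatorname{End}(H)$ acts on the $B^\bullet$-module $B^{\bullet+1}=B^\bullet\otimes H$. Likewise $\mathcal E$ acts on the $E^\bullet$-module $E^{\bullet+1}$, which is the cobar construction of the comodule $E^1$. Applying $T_n$ gives $\mathbb E_1$-maps
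$$A_n\to\operatorname{Op}(T_nB^\bullet),\qquad T_n\mathcal E\to\operatorname{Op}(T_nE^\bullet).$$
By (5.1), their effects on homotopy groups are the $\tau$-linear extensions of
$$\mathcal A\to\operatorname{Hom}(\mathcal A_*,\mathbb F_p),\qquad\pi_*\mathcal E\to\operatorname{Hom}(\pi_*E^1,\mathbb F_p).$$
The first is the usual duality. The second is an isomorphism because $E^1$ is semifree over $E^0\simeq\mathbb F_p$. Both maps are therefore equivalences, and Theorem 4.1 gives $A_n\simeq T_n\mathcal E$. ∎

### Theorem B: (1) implies (3)

Let $\mathcal P'\subset\pi_*\mathcal E$ be the sub-Hopf algebra dual to $\bar V^1$.

**Lemma 5.1.** *For every $n$, the inclusion of $\mathcal P'$ in level $0$ lifts to an $\mathbb E_1$-map $\mathcal P'\to T_n\mathcal E$.*

*Proof.* Let $\mathcal E_c\subset\mathcal E$ consist of the maps that raise the number of $\mu$'s by $c$. The differential lowers $c$ by one. The sub-DGA $\bigoplus_c\mathcal E_c$ has homology dual to $\pi_*E^1$. This homology vanishes for $c>0$ and equals $\mathcal P'$ for $c=0$.

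So the sub-DGA formed by the cycles in $\mathcal E_0$ and all $\mathcal E_c$ with $c>0$ maps quasi-isomorphically to $\mathcal P'$. This gives an $\mathbb E_1$-map from the DGA $\mathcal P'$, with zero differential, to $\mathcal E$. Now take the composite $\mathcal P'\to\mathcal P'[\tau]/\tau^n=T_n\mathcal P'\to T_n\mathcal E$. ∎

For $n\le p-2$, the equivalence constructed above is dual to $\theta$ in level $0$. It carries $\mathcal P'$ to $\mathcal P$ by Lemma 4.4. This proves (3).

## 6. Failure at $n=p-1$

Suppose that (2) or (3) of Theorem B holds for some $n\ge p-1$. By truncating, we may assume $n=p-1$. We derive a contradiction.

In either case there is a graded subalgebra $\mathcal P''\subset\mathcal A$ with the following properties:

- its inclusion lifts to an $\mathbb E_1$-map $\mathcal P''\to A_n$;
- it has the Poincaré series of $\mathcal P$;
- $\mathcal A$ is free as a right $\mathcal P''$-module.

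In case (3) take $\mathcal P$. In case (2) take the image of $\mathcal P'$ and use Lemma 5.1. Freeness is the Milnor–Moore theorem.

Put $d=2p^p-1=|\tau_p|$. A Milnor basis element of degree at most $d$ has at most $p<q$ Bocksteins. Thus the part of $\mathcal A$ in degrees $\le d$ divisible by $q$ lies in $\mathcal P$. It follows that $\mathcal P''=\mathcal P$ in degrees $\le d$.

In particular $\mathcal P''$ contains the commuting primitives $P_1,\dots,P_p$ dual to $\xi_1,\dots,\xi_p$. Let $\mathcal U$ be the polynomial algebra on these $p$ symbols. Through $\mathcal U\to A_n=\operatorname{End}(K)$, it acts naturally on $\rho(K\otimes X)$ for all $X\in\mathcal C_n$. On $\mathcal A_*$ the $P_j$ act as derivations, with
$$P_j\tau_i=-\delta_{ij}\tau_0,\qquad P_1\xi_1=-1.$$

We identify $\mathcal U$-modules in graded spectra with the derived category of graded $\mathcal U$-modules, using level as the homological degree. Write
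$$\operatorname{Ext}^*_{\mathcal U}(\mathbb F_p,\mathbb F_p)=\Lambda(e_1,\dots,e_p).$$
From here on, $\Lambda$ alone denotes the left subcomodule $\Lambda(\tau_0,\tau_1,\dots)\subset\mathcal A_*$. Let $\bar M$ be its part in degrees $\le d$.

### Step 1. Realizing $\bar M$

The module $A_n\otimes_{\mathcal P''}\mathbb F_p$ has homotopy $(\mathcal A\otimes_{\mathcal P''}\mathbb F_p)[\tau]/\tau^n$. By Theorem A, its quotient map from $A_n=\mathcal HK$ comes from a map $M_\infty\to K$. Then $K_{**}M_\infty=\bar M_\infty[\tau]/\tau^n$, where $\bar M_\infty\subset\mathcal A_*$ agrees with $\Lambda$ in degrees $\le d$.

We need a Hurewicz statement. Let $X$ be bounded below in weight, with $K_{**}X$ in stems $\ge e$. Then $\pi_{e,*}X\to K_{e,*}X$ is onto.

To see this, let $\bar K$ be the fibre of $\mathbf 1\to K$. Its cells have stem $\ge0$ and weight $\ge1$. So the tower $\bar K^{\otimes s}\otimes X$ is finite in each weight, and its layers $K\otimes\bar K^{\otimes s}\otimes X$ lie in stems $\ge e$. Hence $\bar K\otimes X$ lies in stems $\ge e$, which gives the surjectivity.

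We now attach cells in order of degree, applying this statement to the cofibre of each partial skeleton of $M_\infty$. We obtain a map $M\to K$ with
$$K_{**}M=\bar M[\tau]/\tau^n.$$
The object $M$ has one cell $\Sigma^e\mathbf 1\langle e\rangle$ for each monomial of degree $e$ in $\bar M$. Apart from the bottom cell, $e$ is congruent modulo $q$ to one of $1,\dots,p$.

### Step 2. A ring modulo $\tau^{p-2}$

By Theorem 4.1 and the quotient map $E^\bullet\to\bar V^\bullet$, the object
$$R=\operatorname{Tot}T_{p-2}\bar V^\bullet$$
is a ring in $\mathcal C_{p-2}$. Its weights are congruent modulo $q$ to $0,-1,\dots,-(p-3)$. None of these is congruent to any of $1,\dots,p$. So the unit of $R$ extends over all the cells of $M$.

Put $Y=(M^{\otimes p})_{h\Sigma_p}$. The multiplication of $R$ gives a map
$$g\colon C\tau^{p-2}\otimes Y\to R$$
that is the unit on the bottom cell. All tensor products here are in $\mathcal C_n$.

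The Postnikov tower of $T_{p-2}\bar V^\bullet$ filters $R$ with layers $(\operatorname{Tot}T_1\bar V^\bullet)\langle-j\rangle$, for $0\le j\le p-3$. The kernel of $\mathcal A_*\cong\pi_*E^1\to\bar V^1$ is generated by the odd elements. By change of rings, $\operatorname{Tot}T_1\bar V^\bullet\in\mathcal C_1$ is therefore the comodule $\mathcal A_*\,\square_{\bar V^1}\mathbb F_p=\Lambda$. So $\rho(K\otimes R)$ has a filtration with layers $\Lambda\langle-j\rangle$, for $0\le j\le p-3$.

Put $\bar Y=C\tau\otimes Y$. Push out the cofibre sequence $(C\tau^{p-2}\otimes Y)\langle-1\rangle\to Y\to\bar Y$ along $g$. This gives a cofibre sequence
$$R\langle-1\rangle\to Z\to\bar Y.\tag{6.1}$$

### Step 3. Isolating one class

Put $D=|\tau_0\tau_2\tau_3\cdots\tau_p|$. Let $\Phi X$ be the part of $\rho(K\otimes X)$ in weights $t\le D$ with $t\equiv p\pmod q$. Since $\mathcal U$ lowers weights by multiples of $q$, this is an exact functor to $\mathcal U$-modules.

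Consider a monomial $x\in\Lambda$ with $c$ factors that contributes to $\Phi(R\langle-1\rangle)$. It does so in weight $|x|-j$ for some $1\le j\le p-2$. Then
$$|x|\le D+p-2<|\tau_0\tau_1\cdots\tau_p|,$$
so $c\le p$. The congruence $c-j\equiv p\pmod q$ now forces $c=0$ and $j=p-2$.

Thus $\Phi(R\langle-1\rangle)=\mathbb F_p\{u\}$, where $u$ is the shift of $\tau^{p-3}\cdot1$. It has stem $0$ and level $p-2$. The sequence (6.1) yields a map of $\mathcal U$-modules
$$\delta\colon\Phi\bar Y\to\Sigma\mathbb F_p\{u\}.$$

The functor $\rho(K\otimes C\tau\otimes-)$ preserves colimits and sends $M^{\otimes p}$ to the object $\bar M^{\otimes p}$ of the heart. So $\Phi\bar Y$ is the part of $(\bar M^{\otimes p})_{h\Sigma_p}$ in the chosen weights. Here $\mathcal U$ acts by derivations, and $\Sigma_p$ acts with Koszul signs.

### Step 4. A nonzero product

Let $\tilde b=\beta Q^1\tau_0\in K_{2p-2,\,p}Y$ be the external Dyer–Lashof class. Its image $b$ in $\Phi\bar Y$ comes from $H_{p-2}(\Sigma_p;\mathbb F_p\{\tau_0^{\otimes p}\})$. The line spanned by $\tau_0^{\otimes p}$ is a trivial $\mathcal U$-submodule. We may therefore regard $b$ as a $\mathcal U$-module map from a shift of $\mathbb F_p$ to $\Phi\bar Y$.

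By Steinberger's computation [BMMS, III.2.3], $\beta Q^1\tau_0=\pm\xi_1$ in $\mathcal A_*$. So the map $Y\to(K^{\otimes p})_{h\Sigma_p}\to K$ sends $\tilde b$ to $\pm\tau^{p-2}\xi_1$. This map is an isomorphism on $K_{0,*}$. Hence
$$P_1\tilde b=\pm\tau^{p-2}\cdot1^{\otimes p},$$
and in $\pi_{**}\Phi Z$ we have $P_1\tilde b=\pm u$.

The $K$-module $K\otimes M$ is extended from an $H$-module, and therefore so is $K\otimes Y$. It follows that $K_{**}Y\to K_{**}\bar Y$ is onto. Thus applying $\Phi$ to (6.1) gives a short exact sequence on homotopy groups, and $u\ne0$ in $\pi_{**}\Phi Z$.

The class $\delta b\in\operatorname{Ext}^1_{\mathcal U}(\mathbb F_p,\mathbb F_p)$ classifies the extension spanned by $\tilde b$ and $u$. So $\delta b=\pm e_1$, and
$$\delta(e_2\cdots e_p\,b)=\pm e_1e_2\cdots e_p\ne0.\tag{6.2}$$

### Step 5. The same product vanishes

We show that $e_2\cdots e_p\,b=0$ in $\operatorname{Ext}^*_{\mathcal U}(\mathbb F_p,\Phi\bar Y)$. These groups are computed by the $\Sigma_p$-homotopy orbits of the Koszul complex
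$$\Lambda(e_1,\dots,e_p)\otimes\bar M^{\otimes p},\qquad\partial=\sum_je_jP_j,$$
with $\bar M^{\otimes p}$ restricted to the chosen weights. Each $e_j$ has homological degree $-1$.

Let $C$ be spanned by the monomials
$$e_{k_1}\cdots e_{k_s}\otimes\tau_{i_1}\otimes\cdots\otimes\tau_{i_p}$$
in which each index $2,\dots,p$ occurs exactly once and the index $1$ does not occur. Their factors in $\bar M^{\otimes p}$ lie in the chosen weights, and $C$ is a $\Sigma_p$-subcomplex.

The group $\Sigma_{p-1}$ acts on $C$ by permuting the indices $2,\dots,p$. This action commutes with $\Sigma_p$ and with $\partial$. Since $(p-1)!$ is prime to $p$, the sign-isotypic part $C'$ is a direct summand. It contains $e_2\cdots e_p\otimes\tau_0^{\otimes p}$.

To a monomial assign the proper subset $S=\{l:i_l\ne0\}\subsetneq\{1,\dots,p\}$. Up to sign, the monomials with a given $S$ form one $\Sigma_{p-1}$-orbit. A stabilizer permutes the $e$'s, so it acts by the sign character. Hence $C'$ has one basis element for each proper subset $S$, in homological degree $|S|-(p-1)$.

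To find the differential, identify $C'$ with the sign-coinvariants. Suppose the nonzero $\tau$-indices of a monomial are $j_1,\dots,j_r$, in order of position. Send that monomial to $\operatorname{sgn}(j_1,\dots,j_r,k_1,\dots,k_s)\,[S]$. The term of $\partial$ that removes the $l$th element of $S$ then has sign $-(-1)^{r-l}$.

So $C'$ is, up to a sign in each degree, the shifted augmented chain complex of the boundary of a $(p-1)$-simplex. Its homology is concentrated at $|S|=p-1$, that is, in degree $0$. Therefore $C'_{h\Sigma_p}$ has no homology in negative degrees.

The class $e_2\cdots e_p\,b$ comes from a class of $C'_{h\Sigma_p}$ in degree $-(p-1)+(p-2)=-1$. It is therefore zero, contradicting (6.2).

Thus each of (2) and (3) implies $n\le p-2$. This completes the proof of Theorem B. ∎
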